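\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Normal subgroups of odd order $M$-groups that are
rank two extensions of Sylow tower groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is a long-standing question whether the normal subgroups of an
$M$-group $G$ of odd order are $M$-groups. We do not settle it in
general. We prove that the answer is positive when $G$ has a normal
subgroup $K$ with a Sylow tower such that $G/K$ is abelian and generated
by two elements. No restriction is placed on the Fitting height or on the
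Sylow subgroups of $K$. We also characterize the $M$-groups of this form
in terms of centralizers of elements. The class includes the recent
counterexample of Huang and Hua to Isaacs' conjecture on super
$M$-groups.
\end{abstract}

\section{Introduction}

A finite group is an $M$-group if each of its irreducible characters is
monomial, that is, induced from a linear character of a subgroup.
Dornhoff \cite{dornhoff} asked whether a normal subgroup of an $M$-group
must be an $M$-group. Dade \cite{dade73} and van der Waall \cite{waall}
gave counterexamples of even order, but the question is open for groups of
odd order. In odd order the answer is known to be positive for
nilpotent-by-supersolvable groups (Parks \cite{parks}), for groups with a
Sylow tower (Gunter \cite{gunter}), for groups of order $p^aq^b$ (Loukaki
\cite{loukaki}), and for groups of Fitting height at most three (Huang and
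Hua \cite{hh}).

Isaacs conjectured the stronger statement that an $M$-group of odd order
is a super $M$-group, meaning that every primitive character of a subgroup
that induces irreducibly is linear. Huang and Hua \cite{hh} have disproved
this with a group of Fitting height four. Their group has a normal
subgroup of index $7$ with a Sylow tower. Thus the approach through super
$M$-groups already fails for cyclic extensions of Sylow tower groups. Our
main result, which is a partial answer to Dornhoff's question, shows that
the normal subgroups of such extensions, and of abelian extensions of rank
two, are nevertheless $M$-groups. Here the rank of an abelian group is the
least size of a generating set.

\begin{theorem}\label{main}
Let $G$ be an $M$-group of odd order. Suppose $G$ has a normal subgroup
$K$ with a Sylow tower such that $G/K$ is abelian of rank at most two.
Then every subnormal subgroup of $G$ is an $M$-group.
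\end{theorem}

This follows from a criterion for such a group to be an $M$-group. Let a
$p'$-group $D$ act on a $p$-group $T$. We call a $D$-invariant character
$\delta\in\irr(T)$ \emph{$D$-monomial} if it is induced from a
$D$-invariant linear character of a $D$-invariant subgroup. We say that a
$p'$-element $y$ \emph{acts monomially} on $T$ if every $y$-invariant
member of $\irr(T)$ is $\gen{y}$-monomial. We use subscripts for
stabilizers of characters.

\begin{theorem}\label{criterion}
Let $G$ have odd order, and let
$1=K_0\le K_1\le\dots\le K_n=K$ be normal subgroups such that
$K_i/K_{i-1}$ is a $p_i$-group, where the primes $p_i$ are distinct.
Suppose $G/K$ is abelian of rank at most two. Then the following are
equivalent.
\begin{itemize}
\item[(a)] $G$ is an $M$-group.
\item[(b)] For all $i$ and all $\beta\in\irr(K_{i-1})$, every
$p_i'$-element of $G_\beta$ acts monomially on $(K_i)_\beta/K_{i-1}$.
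\item[(c)] For all $i$ and all $u\in K_{i-1}$, every $p_i'$-element of
$\C_G(u)$ acts monomially on $\C_{K_i}(u)/\C_{K_{i-1}}(u)$.
\end{itemize}
\end{theorem}

The difficulty is in showing that (a) implies (b), because $\beta$ need
not extend to its stabilizer. The method of Loukaki \cite{extendible},
refined in \cite{hh}, is to replace $\beta$ by a character that has the
same stabilizer in $K_i$ and better extension properties. She finds it
with a regular orbit theorem. We also replace $\beta$, but we preserve
only the part of its stabilizer that centralizes a suitable element $x$,
and we find the new character by counting conjugacy classes in the coset
$K_{i-1}x$. No regular orbit theorem is needed.

For the rest of the paper all groups are finite of odd order, and hence
solvable, and $p$ is an odd prime.

\section{Properties of monomial actions}

In this section we collect what we need about $D$-monomial characters. A
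symplectic module is \emph{hyperbolic} if it has a submodule equal to its
own perpendicular, and \emph{anisotropic} if it has no nonzero totally
isotropic submodule. A module with both properties is zero. We use the
following two theorems.

\begin{theorem}[Dade {\cite[Theorem 0]{dade81}}]\label{dade}
Let $\chi\in\irr(X)$ be monomial of $p$-power degree, and let $N\lhd X$.
Then the irreducible constituents of $\chi_N$ are monomial.
\end{theorem}

\begin{theorem}[Dade, Loukaki]\label{hyperbolic}
A symplectic $\mathbb{F}_pX$-module that is hyperbolic for every cyclic
$p'$-subgroup of $X$ is hyperbolic for $X$.
\end{theorem}

In the second theorem, \cite[Theorem A]{cyclic} gives hyperbolicity for a
Hall $p'$-subgroup, and \cite[Theorem 3.2]{dade81} then gives it for $X$.

We also use the Glauberman correspondence
\cite[Chapter 13]{isaacs}. If $A$ acts coprimely on $R$, this is a
bijection $\chi\mapsto\chi^*$ from the $A$-invariant members of $\irr(R)$
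onto $\irr(\C_R(A))$, and $\chi^*$ lies under $\chi$. It commutes with the
automorphisms of $RA$ that normalize $A$, and with multiplication by
$A$-invariant linear characters. Also, if $\chi=\eta^R$ for an
$A$-invariant character $\eta$ of an $A$-invariant subgroup, then
$\eta^*$ induces $\chi^*$ \cite{in}.

Suppose that a $p'$-group $D$ acts on a $p$-group $T$ and fixes
$\delta\in\irr(T)$, and let $\psi$ be any extension of $\delta$ to $TD$.
Then
\begin{equation}\label{ext}
\text{$\delta$ is $D$-monomial if and only if $\psi$ is monomial.}
\end{equation}
Indeed, suppose $\delta=\lambda^T$, where $\lambda$ is a $D$-invariant
linear character of $U$. An extension of $\lambda$ to $UD$ induces an
extension of $\delta$, which differs from $\psi$ by a linear factor.
Conversely, suppose $\psi$ is induced from a linear character $\mu$ of
$H$. Then $H$ has $p$-power index, so we may assume $D\le H$, and then
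$\delta=(\mu_{H\cap T})^T$.

Let $S$ be a $p$-group and let $\eta\in\irr(S)$ be such that
$V(\eta)=S/\Z(\eta)$ is elementary abelian. Then $\eta$ vanishes off
$\Z(\eta)$, so $\eta(1)^2=|V(\eta)|$. Evaluating the linear constituent of
$\eta_{\Z(\eta)}$ on commutators makes $V(\eta)$ a symplectic space.

\begin{lemma}\label{lagrangian}
Let $\delta\in\irr(T)$ be $D$-monomial. Suppose $\delta=\eta^T$, where
$S\le T$ and $\eta\in\irr(S)$ are $D$-invariant and $V(\eta)$ is
elementary abelian. Then $V(\eta)$ is hyperbolic for $D$.
\end{lemma}

\begin{proof}
Write $\delta=\lambda^T$, where $\lambda$ is a $D$-invariant linear
character of a $D$-invariant subgroup $U$. Exactly one double coset $UtS$
contributes to Mackey's formula for $[\lambda^T,\eta^T]=1$. This double
coset is $D$-invariant, and $U\times S$ acts transitively on it. By
Glauberman's lemma \cite[Lemma 13.8]{isaacs} we may take $t\in\C_T(D)$.
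Then $E=U^t\cap S$ is $D$-invariant, and $\eta_E$ has a linear constituent
of multiplicity one.

Let $Z=\Z(\eta)$, and let $\zeta\in\irr(Z)$ lie under $\eta$. Since
$E'\le Z$ and $\eta_E$ has a linear constituent, $\zeta$ is trivial on
$E'$. Hence $EZ/Z$ is totally isotropic. As $\eta$ vanishes off $Z$, each
extension of $\zeta$ to $EZ$ has multiplicity $\eta(1)/|EZ:Z|$ in
$\eta_{EZ}$, and these extensions have distinct restrictions to $E$.
Therefore $|EZ:Z|=\eta(1)$, and $EZ/Z$ is its own perpendicular.
\end{proof}

We will twice use the following standard construction. Let $T$ be a normal
$p$-subgroup of $X$, and let $\psi\in\irr(X)$ restrict irreducibly to
$\delta\in\irr(T)$. Choose a primitive character $\varphi$ of a subgroup
$H$ with $\varphi^X=\psi$, and put $S=H\cap T$ and $\eta=\varphi_S$.
Mackey's formula gives $X=HT$ and $\eta^T=\delta$. Every abelian normal
subgroup of $H/\ker\varphi$ is cyclic and central. It follows that
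$V(\eta)$ is elementary abelian \cite[Lemma 10.36]{solvable} and is
anisotropic for $H$. Note that $V(\eta)=0$ only if $\varphi$ is linear.

\begin{corollary}\label{cyclicdetect}
Let $T$ be a normal $p$-subgroup of $X$, and let $\psi\in\irr(X)$ restrict
irreducibly to $\delta\in\irr(T)$. If $\delta$ is $\gen y$-monomial for
every $p'$-element $y\in X$, then $\psi$ is monomial. In particular, a
$D$-invariant irreducible character of a $p$-group is $D$-monomial if it
is $\gen y$-monomial for every $y\in D$.
\end{corollary}

\begin{proof}
In the construction above, $V(\eta)$ is hyperbolic for $H$ by Lemma
\ref{lagrangian} and Theorem \ref{hyperbolic}, so it is zero. For the last
statement, take $X=TD$, in which every $p'$-element is conjugate to an
element of $D$, and use (\ref{ext}).
\end{proof}

If a $p'$-element $x$ fixes $\delta\in\irr(T)$, we write
$\delta_{[x]}\in\irr(\C_T(x))$ for its Glauberman correspondent with
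respect to $\gen x$.

\begin{lemma}\label{glauberman}
Let an abelian $p'$-group $B$ act on a $p$-group $T$ and fix
$\delta\in\irr(T)$.
\begin{itemize}
\item[(i)] If $\delta$ is $B$-monomial, then so is $\delta_{[x]}$ for
every $x\in B$.
\item[(ii)] If $\delta$ is not $B$-monomial, then $B$ has a subgroup $B_0$
with $B/B_0$ cyclic such that $\delta_{[x]}$ is not $B$-monomial for any
$x\in B_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because the Glauberman correspondence respects irreducible
induction.

For (ii), apply the construction above to an extension of $\delta$ to
$TB$. We may assume that $H=SB$. Then $V=V(\eta)$ is anisotropic for $B$,
and $V\ne0$ by (\ref{ext}). Let $B_0$ be the kernel of the action of $B$
on a simple submodule of $V$, so that $B/B_0$ is cyclic. Let $x\in B_0$.
By coprime action, $\C_V(x)$ is a nondegenerate subspace and is the image
of $\C_S(x)$. Since $\eta_{[x]}$ lies under $\eta$, we obtain
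$V(\eta_{[x]})\cong\C_V(x)$ as symplectic $B$-modules. This module is
nonzero and anisotropic, and $\eta_{[x]}$ induces $\delta_{[x]}$. By Lemma
\ref{lagrangian}, $\delta_{[x]}$ is not $B$-monomial.
\end{proof}

\begin{lemma}\label{down}
Suppose $y$ acts monomially on $T$, and let $[T,y]\le T_0\lhd T$. Then $y$
acts monomially on $T_0$.
\end{lemma}

\begin{proof}
Let $\delta_0\in\irr(T_0)$ be $y$-invariant, and let $\psi_0$ extend it to
$T_0\gen y$. This subgroup is normal and has $p$-power index in
$T\gen y$. A character $\psi\in\irr(T\gen y)$ over $\psi_0$ therefore has
$p$-power degree, and so it restricts irreducibly to $T$. By (\ref{ext}),
$\psi$ is monomial. Hence $\psi_0$ is monomial by Theorem \ref{dade}, and
we apply (\ref{ext}) again.
\end{proof}

\section{The commutator form and a counting formula}

In this section we prove the formula that allows us to change characters.
Let $O\lhd X$ and $\beta\in\irr(O)$, and let $x$ and $y$ be commuting
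elements of $X_\beta/O$. Choose an extension $\widetilde\beta$ of $\beta$
to the preimage of $\gen x$. Then
$\widetilde\beta^{\,y}=\widetilde\beta\nu$ for a unique
$\nu\in\irr(\gen x)$, and we put
\[
\omega_\beta(x,y)=\nu(x).
\]
This is the form studied by Gallagher \cite{gallagher} and Isaacs
\cite{symplectic}. It does not depend on $\widetilde\beta$, and it has the
following standard properties.

\medskip\noindent\textbf{(F1)} The map $y\mapsto\omega_\beta(x,y)$ is a
homomorphism on the centralizer of $x$ in $X_\beta/O$. On an abelian
subgroup, $\omega_\beta$ is bimultiplicative and alternating.

\medskip\noindent\textbf{(F2)} If the order of $x$ is prime to $\beta(1)$
and to the order of $\det\beta$, then $\omega_\beta(x,y)=1$, since we may
use the canonical extension. In particular, if $O$ is a $\pi$-group, then
$\omega_\beta(x,y)=\omega_\beta(x_\pi,y_\pi)$ is a root of unity of
$\pi$-order.

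\medskip\noindent\textbf{(F3)} If $\beta=\beta_1\beta_2$ and both factors
are fixed by $x$ and $y$, then
$\omega_\beta(x,y)=\omega_{\beta_1}(x,y)\omega_{\beta_2}(x,y)$.

\medskip\noindent\textbf{(F4)} Let $Q\le O$ be normal in $X$, and let
$\alpha\in\irr(O_\gamma)$ be the Clifford correspondent of $\beta$ over
$\gamma\in\irr(Q)$. Then $X_\beta/O\cong(X_\gamma)_\alpha/O_\gamma$
naturally. Under this isomorphism $\omega_\beta=\omega_\alpha$, since
extensions of $\alpha$ induce extensions of $\beta$.

\begin{theorem}\label{count}
Let $O\lhd Y$, let $x$ be a central element of $Y/O$, and let $R$ be the
preimage of $\gen x$. Let $\Lambda\le Y$ have order prime to $|R|$, let
$y\in\N_Y(\Lambda)$, and let $S\le\Lambda$ be $y$-invariant. Let
$\mathcal B$ be the set of characters $\beta\in\irr(O)$ that are fixed by
$x$ and $y$ and satisfy $\Lambda_\beta=S$. Then
\[
\sum_{\beta\in\mathcal B}\omega_\beta(x,y)
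\]
is the number of $y$-invariant conjugacy classes of $R$ that lie in the
coset $x$ and have stabilizer $S$ in $\Lambda$.
\end{theorem}

\begin{proof}
Let $A\le\Lambda$ be $y$-invariant, and let $\nu\in\irr(R/O)$. Consider
the operator $f\mapsto\overline\nu f^y$ on the class functions of
$\C_R(A)$. We compute its trace in the basis of irreducible characters and
in the basis of characteristic functions of classes, as in the proof of
Brauer's permutation lemma. The irreducible characters of $\C_R(A)$
correspond to the $A$-invariant ones of $R$, and the classes of $\C_R(A)$
are the intersections with $\C_R(A)$ of the $A$-invariant classes of $R$
\cite[Corollary 13.10]{isaacs}. Both correspondences respect $y$ and
$\nu$. Therefore
\[
\bigl|\{\chi\in\irr(R): A\le\Lambda_\chi,\ \chi^y=\chi\nu\}\bigr|
=\sum_{\mathcal K}\overline{\nu(\mathcal K)},
\]
where $\mathcal K$ runs over the classes of $R$ fixed by $A$ and $y$.

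For $\chi\in\irr(R)$, let $w(\chi)$ be the sum of the numbers $\nu(x)$
over all $\nu$ with $\chi^y=\chi\nu$. Multiplying the last equation by
$\nu(x)$ and summing over $\nu$, we obtain
\begin{equation}\label{cumulative}
\sum_{\chi:\ \Lambda_\chi\ge A}w(\chi)
=|R:O|\cdot\bigl|\{\mathcal K\subseteq x:\ \mathcal K^y=\mathcal K,\
\Lambda_{\mathcal K}\ge A\}\bigr|.
\end{equation}
Since $\Lambda$ fixes every $\nu$, the subgroup $\Lambda_\chi$ is
$y$-invariant whenever $w(\chi)\ne0$. The subgroups
$\Lambda_{\mathcal K}$ on the right are also $y$-invariant. By downward
induction over the $y$-invariant subgroups $A$, equation
(\ref{cumulative}) remains true when both containments are replaced by
equalities.

The characters $\nu$ with $\chi^y=\chi\nu$ form either the empty set or a
coset of the group $\{\nu:\chi\nu=\chi\}$, which has order
$[\chi_O,\chi_O]$. Since $x$ generates $R/O$, it follows that $w(\chi)=0$
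unless $\beta=\chi_O$ is irreducible and $y$-invariant, and in that case
$w(\chi)=\omega_\beta(x,y)$. Finally, each $x$-invariant $\beta$ has
$|R:O|$ extensions to $R$. The group $\Lambda_\beta$ permutes these
through a homomorphism into $\irr(R/O)$, which is trivial by coprimeness.
So each extension has stabilizer $\Lambda_\beta$, and the result follows
on taking $A=S$.
\end{proof}

\begin{corollary}\label{positive}
In Theorem \ref{count}, suppose that the order of $x$ is a power of a
prime $r$, and that $\omega_\beta(x,y)$ has order $r$ for some
$\beta\in\mathcal B$. Then $\omega_{\beta'}(x,y)=1$ for some
$\beta'\in\mathcal B$.
\end{corollary}

\begin{proof}
The sum in Theorem \ref{count} is a nonnegative integer, so it is
unchanged if we replace each term by the average of its Galois conjugates.
For a root of unity of order $r^k$ this average is $-1/(r-1)$ if $k=1$,
and is $0$ if $k>1$. Hence some term has $k=0$.
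\end{proof}

The case $x=1$ gives an equivariant form of the familiar fact that a group
acting coprimely has the same stabilizers on characters as on classes.

\begin{corollary}\label{classes}
Let $O\le M$ be normal subgroups of $X$, where $O$ is a $p'$-group and
$M/O$ is a $p$-group, and let $y\in X/O$. A subgroup of $M/O$ is the
stabilizer in $M/O$ of a $y$-invariant member of $\irr(O)$ if and only if
it is the stabilizer in $M/O$ of a $y$-invariant conjugacy class of $O$.
\end{corollary}

\begin{proof}
Let $\Lambda$ be a Sylow $p$-subgroup of $M$. By the Frattini argument $y$
has a representative in $\N_X(\Lambda)$. Now apply Theorem \ref{count}
with $x=1$.
\end{proof}

\section{Monomial characters and monomial actions}

In this section we relate conditions (a) and (b) of Theorem
\ref{criterion}, without any assumption on rank. We begin with the easier
direction.

\begin{theorem}\label{sufficient}
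Let $G$ and the subgroups $K_i$ be as in Theorem \ref{criterion}, except
that $G/K$ may be any abelian group. If (b) holds, then $G$ is an
$M$-group.
\end{theorem}

\begin{proof}
Every member of $\irr(G)$ is induced from a character of a subgroup
containing $K$ that restricts irreducibly to $K$
\cite[Theorem 6.22]{isaacs}. It therefore suffices to show that if
$K_i\le X\le G$ and $\xi\in\irr(X)$ restricts irreducibly to $K_i$, then
$\xi$ is monomial. We use induction on $i$. If $i=0$, then $\xi$ is
linear.

Let $i>0$, and put $p=p_i$ and $O=K_{i-1}$. Let $\xi_1\in\irr(X_\beta)$ be
the Clifford correspondent of $\xi$ over a character $\beta\in\irr(O)$. By
Mackey's formula $\xi_1$ restricts irreducibly to $(K_i)_\beta$, so
$\xi_1(1)/\beta(1)$ is a power of $p$. If $Q/O$ is a Sylow $q$-subgroup of
$X_\beta/O$ with $q\ne p$, then some constituent of $(\xi_1)_Q$ must
extend $\beta$. If $q=p$, then $\beta$ extends to $Q$ by coprimeness.
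Hence $\beta$ has an extension $\widetilde\beta$ to $X_\beta$
\cite[Corollary 11.31]{isaacs}.

By Gallagher's theorem $\xi_1=\widetilde\beta\gamma$, where
$\gamma\in\irr(X_\beta/O)$ restricts irreducibly to $(K_i)_\beta/O$. By
(b) and Corollary \ref{cyclicdetect}, $\gamma$ is induced from a linear
character $\mu$ of a subgroup $H/O$. Then $\xi$ is induced from
$\widetilde\beta_H\mu$, which restricts irreducibly to $O$ and so is
monomial by the inductive hypothesis.
\end{proof}

The next result gives the converse when the form $\omega_\beta$ does not
interfere. It is a variant of \cite[Lemma 2.3]{hh}, and we follow the
method of that lemma. We give the proof because our hypothesis involves
only elements that fix $\delta$.

\begin{theorem}\label{certificate}
Let $G$ be an $M$-group with normal subgroups $O\le M$ such that $O$ is a
$p'$-group, $M/O$ is a $p$-group and $G/M$ has a normal $p$-complement.
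Let $\beta\in\irr(O)$ and $\delta\in\irr(M_\beta/O)$, let $I$ be the
stabilizer of $\delta$ in $G_\beta$, and let $y\in I/O$ be a $p'$-element.
If $\omega_\beta(y,c)=1$ for all $c\in\C_{I/O}(y)$, then $\delta$ is
$\gen y$-monomial.
\end{theorem}

\begin{proof}
Put $L=M_\beta$ and $T=L/O$. Let $\widehat\beta$ be the canonical
extension of $\beta$ to $L$, and put $\kappa=\widehat\beta\delta$. Then
$\widehat\beta$ is invariant in $G_\beta$, and $I$ is the stabilizer of
$\kappa$ in $G_\beta$. We write $Ly$ for the coset of $L$ determined by
$y$.

\medskip\noindent\textbf{Step 1.} Some $\xi\in\irr(I\mid\kappa)$ does not
vanish identically on $Ly$.

\medskip
Let $J/O=T\gen y$. Let $\widetilde\beta$ extend $\widehat\beta$ to $J$,
let $\widetilde\delta$ be the canonical extension of $\delta$ to $J/O$,
and put $\widetilde\kappa=\widetilde\beta\widetilde\delta$. An extension
of $\widehat\beta$ to $J$ is determined by its restriction to the preimage
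of $\gen y$. So by hypothesis $\C_{I/O}(y)$ fixes $\widetilde\beta$, and
hence it fixes $\widetilde\kappa$. By coprime action, the stabilizer of
the coset $Ly$ in $I/O$ is $T\C_{I/O}(y)$, and so this stabilizer fixes
$\widetilde\kappa$.

Let $f$ be the class function on $J$ that equals $\widetilde\kappa$ on
$Ly$ and is zero elsewhere. It is a nontrivial linear combination of the
distinct irreducible characters $\widetilde\kappa\nu$ with
$\nu\in\irr(J/L)$, so $f\ne0$. By the previous paragraph, $f^I$ agrees on
$Ly$ with a positive multiple of $f$. As $f^I$ is a linear combination of
members of $\irr(I\mid\kappa)$, Step 1 follows.

\medskip\noindent\textbf{Step 2.} There are a subgroup $Y$ with
$L\le Y\le G_\beta$, a character $\widehat\eta\in\irr(Y\mid\widehat\beta)$
and a monomial character $\gamma\in\irr(Y/O)$ of $p$-power degree such
that $(\widehat\eta\gamma)^{G_\beta}=\xi^{G_\beta}$.

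\medskip
By the Clifford correspondence $\xi^G$ is irreducible, so
$\xi^G=\lambda^G$ for a linear character $\lambda$ of a subgroup $U$.
Conjugating, we may assume that $\lambda^{UO}$ lies over $\beta$. Write
$\lambda=\lambda_p\lambda_{p'}$, and regard $\lambda_p$ as a character of
$UO/O$. Then $\lambda^{UO}=\lambda_p\cdot(\lambda_{p'})^{UO}$. Let
$W=(UO)_\beta$, and let $\eta\in\irr(W)$ be the Clifford correspondent of
$(\lambda_{p'})^{UO}$ over $\beta$. Then $(\lambda_p)_W\,\eta$ induces
$\xi^{G_\beta}$.

The constituents of $\eta_{W\cap L}$ have the form
$\widehat\beta_{W\cap L}\,\tau$, where $\tau$ runs over one $W$-orbit in
$\irr((W\cap L)/O)$. Consider the Galois automorphism that fixes the roots
of unity of $p'$-order and inverts those of $p$-power order. It fixes
$\eta$ and $\widehat\beta$, so $\overline\tau$ is $W$-conjugate to $\tau$.
Since $|W|$ is odd, $\tau$ is real and hence trivial. Thus $\eta$ lies
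over $\widehat\beta_{W\cap L}$.

Put $Y=WL$. Restriction is a bijection from $\irr(Y\mid\widehat\beta)$
onto $\irr(W\mid\widehat\beta_{W\cap L})$ \cite[Lemma 2.11]{solvable}, so
$\eta$ has an extension $\widehat\eta\in\irr(Y\mid\widehat\beta)$. Let
$\gamma=((\lambda_p)_W)^Y$, which has degree $|L:W\cap L|$. Then
$\widehat\eta\gamma=((\lambda_p)_W\,\eta)^Y$ induces $\xi^{G_\beta}$. In
particular $\gamma$ is irreducible.

\medskip\noindent\textbf{Step 3.} The character $\delta$ is
$\gen y$-monomial.

\medskip
Conjugating in $G_\beta$, we may assume that $\widehat\eta\gamma$ lies
over $\kappa$, so that $\gamma$ lies over $\delta$. The Clifford
correspondent of $\widehat\eta\gamma$ over $\kappa$ is a character of
$Y\cap I$ that induces $\xi$. By Step 1, after a further conjugation in
$I$ we have $y\in Y/O$.

Since $Y\cap M=L$, the group $Y/L$ has a normal $p$-complement $Y_0/L$.
Let $\gamma_0\in\irr(Y_0/O)$ lie under $\gamma$ and over $\delta$. It has
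$p$-power degree, so it extends $\delta$, and it is monomial by Theorem
\ref{dade}. By (\ref{ext}), $\delta$ is $D$-monomial for a Hall
$p'$-subgroup $D$ of $Y_0/O$ that contains $y$.
\end{proof}

\section{The main theorems}

In this section we show that a failure of (b) can be moved to a position
where Theorem \ref{certificate} applies, and we then prove Theorems
\ref{main} and \ref{criterion}.

Let $\pi$ be a finite set of primes with $p\notin\pi$. Let $O\le M$ be
normal subgroups of a group $X$ such that $O$ is a $\pi$-group and
$P=M/O$ is a $p$-group. An \emph{obstruction} is a triple
$(\beta,\delta,B)$, where $\beta\in\irr(O)$, $\delta\in\irr(P_\beta)$ and
$B$ is an abelian $p'$-subgroup of $X/O$ fixing $\beta$ and $\delta$, such
that $\delta$ is not $B$-monomial. We call it \emph{isotropic} if
$\omega_\beta$ is trivial on $B\times B$. We write $B_r$, $B_\pi$ and so
on for the Sylow and Hall subgroups of an abelian group $B$.

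Two remarks will be used repeatedly. An obstruction remains one when $B$
is enlarged to any abelian $p'$-group that fixes $\beta$ and $\delta$.
Also, by Corollary \ref{cyclicdetect}, it remains one when $B$ is replaced
by a suitable cyclic subgroup.

\begin{lemma}\label{switch}
Let $(\beta,\delta,B)$ be an obstruction and let $r\in\pi$. Suppose that
$B_r$ has rank at most two, that $B_s$ is cyclic for all
$s\in\pi\setminus\{r\}$, and that $\omega_\beta^{\,r}$ is trivial on
$B\times B$. Then there is an isotropic obstruction $(\beta',\delta',B)$.
\end{lemma}

\begin{proof}
We may assume that $\omega_\beta$ is nontrivial on $B$. By (F1) and (F2),
$B_r$ is then not cyclic. Let $B_0$ be as in Lemma \ref{glauberman}(ii).
Since $B_r/(B_0\cap B_r)$ is cyclic, there is an element
$x\in B_0\cap B_r$ outside the Frattini subgroup of $B_r$. Then
$B_\pi=\gen{x,y}$ for some $y$, and $\omega_\beta(x,y)$ has order $r$.
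Moreover, $\delta_{[x]}$ is not $B$-monomial.

Let $Y/O=\C_P(x)B$, so that $x$ is central in $Y/O$. The $\pi'$-group
$\C_P(x)B_{\pi'}$ is normal in $Y/O$. Let $\Lambda$ be a complement to $O$
in its preimage. By the Frattini argument, $y$ has a representative that
normalizes $\Lambda$. Corollary \ref{positive}, with $S=\Lambda_\beta$,
gives a character $\beta'\in\irr(O)$ fixed by $x$ and $y$ such that
\[
\Lambda_{\beta'}=\Lambda_\beta
\qquad\text{and}\qquad
\omega_{\beta'}(x,y)=1.
\]
The first equation shows that $B_{\pi'}$ fixes $\beta'$ and that
$\C_{P_{\beta'}}(x)=\C_{P_\beta}(x)$. So $B$ fixes $\beta'$, and by the
second equation $\omega_{\beta'}$ is trivial on $B$.

Let $\delta'\in\irr(P_{\beta'})$ be the $x$-invariant character with
$\delta'_{[x]}=\delta_{[x]}$. It is $B$-invariant because $\delta_{[x]}$
is, and it is not $B$-monomial by Lemma \ref{glauberman}(i).
\end{proof}

\begin{theorem}\label{move}
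Suppose that $O$ has a Sylow tower and that the Hall $\pi$-subgroups of
$X/O$ are abelian of rank at most two. Let $(\beta,\delta,B)$ be an
obstruction, and put $E=B_{\pi'}$. Then there is an isotropic obstruction
$(\beta',\delta',B^*)$ such that $B^*_{\pi'}=E$ and $B^*_\pi$ is a Hall
$\pi$-subgroup of the stabilizer of $(\beta',\delta')$ in $\C_{X/O}(E)$.
\end{theorem}

\begin{proof}
We use induction on $|\pi|$, the case $\pi=\emptyset$ being trivial.
Choose $r\in\pi$ such that $O$ has a normal Sylow $r$-subgroup $Q$,
possibly trivial, and put $\sigma=\pi\setminus\{r\}$.

\medskip\noindent\textbf{Step 1.} The choice of the $r$-part.

\medskip
Let $\mathcal C$ be the set of isotropic obstructions whose third
component has $\pi'$-part $E$ and cyclic $\sigma$-part. Choose $y\in B$
such that $(\beta,\delta,\gen y)$ is an obstruction. Then
$(\beta,\delta,E\gen{y_\pi})$ lies in $\mathcal C$ by (F1) and (F2), so
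$\mathcal C$ is not empty. Changing notation, we may assume that
$(\beta,\delta,B)\in\mathcal C$ and that $|B_r|$ is as large as possible.

\medskip\noindent\textbf{Step 2.} There is an isotropic obstruction
$(\beta',\delta',B^*)$ with $B^*=E\times B_r\times B^*_\sigma$, where
$B^*_\sigma$ is a Hall $\sigma$-subgroup of the stabilizer of
$(\beta',\delta')$ in $\C_{X/O}(EB_r)$.

\medskip
Let $\gamma\in\irr(Q)$ lie under $\beta$, and let $\widehat\gamma$ be its
canonical extension to $O_\gamma$. Put
\[
X_1=X_\gamma/Q,\qquad M_1=M_\gamma/Q,\qquad O_1=O_\gamma/Q.
\]
Then $O_1$ is a $\sigma$-group with a Sylow tower. We identify $X_1/O_1$
with $X_\gamma O/O$, so that $M_1/O_1$ is the intersection of this group
with $P$.

The map $\eta\mapsto(\widehat\gamma\eta)^O$ is a bijection from
$\irr(O_1)$ onto $\irr(O\mid\gamma)$, and the stabilizer of $\eta$ in
$X_1/O_1$ is the full stabilizer of $(\widehat\gamma\eta)^O$ in $X/O$.
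Hence the obstructions for $X_1$ correspond to the obstructions for $X$
whose first component lies over $\gamma$. By (F3) and (F4),
\[
\omega_{(\widehat\gamma\eta)^O}=\omega_{\widehat\gamma}\,\omega_\eta .
\]
By (F2), the first factor is trivial on $\sigma$-elements and the second
is trivial on $r$-elements.

Apply the inductive hypothesis to $X_1$, the set $\sigma$, and the
obstruction corresponding to $(\beta,\delta,B)$. Let
$(\eta',\delta',B^*)$ be the result, and put
$\beta'=(\widehat\gamma\eta')^O$. Then $B^*$ has the required form. On
$B^*_\sigma$ we have $\omega_{\beta'}=\omega_{\eta'}=1$, and on $B_r$ we
have $\omega_{\beta'}=\omega_{\widehat\gamma}=\omega_\beta=1$. Thus
$(\beta',\delta',B^*)$ is isotropic.

\medskip\noindent\textbf{Step 3.} This obstruction satisfies the theorem.

\medskip
Let $A\ge B^*_\pi$ be a Hall $\pi$-subgroup of the stabilizer of
$(\beta',\delta')$ in $\C_{X/O}(E)$. It is abelian of rank at most two. In
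particular $A_\sigma$ centralizes $B_r$, so $A_\sigma=B^*_\sigma$ by
Step 2.

Suppose $A_r>B_r$, and choose $c\in A_r\setminus B_r$ with $c^r\in B_r$.
Choose $z\in B^*$ such that $(\beta',\delta',\gen z)$ is an obstruction,
and put
\[
F=E\times B_r\gen c\times\gen{z_\sigma}.
\]
Since $z\in F$, the triple $(\beta',\delta',F)$ is an obstruction. For
$b\in B_r$ we have $\omega_{\beta'}(b,c)^r=\omega_{\beta'}(b,c^r)=1$, so
$\omega_{\beta'}^{\,r}$ is trivial on $F$. Lemma \ref{switch} now gives a
member of $\mathcal C$ with third component $F$. This contradicts the
maximality of $|B_r|$. Therefore $A=B^*_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Fix $i$, and put $p=p_i$, $O=K_{i-1}$, $M=K_i$ and
$\pi=\{p_1,\dots,p_{i-1}\}$. The stabilizer in $G/O$ of the $O$-class of
an element $u\in O$ is $\C_G(u)O/O\cong\C_G(u)/\C_O(u)$, and its
intersection with $M/O$ corresponds to $\C_M(u)/\C_O(u)$. By Corollary
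\ref{classes}, conditions (b) and (c) concern the same pairs consisting of
a $p'$-element of $G/O$ and a subgroup of $M/O$. So they are equivalent.
They imply (a) by Theorem \ref{sufficient}.

Now assume (a), and suppose that (b) fails for this $i$. Then there is an
obstruction $(\beta,\delta,B)$ for $G$. Choose one for which $E=B_{\pi'}$
has the least possible order. Since $K/O$ is a $\pi'$-group, a Hall
$\pi$-subgroup of $G/O$ embeds in $G/K$. So Theorem \ref{move} applies,
and gives an isotropic obstruction $(\beta',\delta',B^*)$.

Choose $y\in B^*$ such that $\delta'$ is not $\gen y$-monomial. By the
minimality of $|E|$ we have $\gen{y_{\pi'}}=E$. Let $C$ be the stabilizer
of $(\beta',\delta')$ in $\C_{G/O}(y)$. Then $C$ contains $B^*$ and
centralizes $E$, so $B^*_\pi$ is a Hall $\pi$-subgroup of $C$. The
homomorphism $c\mapsto\omega_{\beta'}(y,c)$ maps $C$ into a $\pi$-group by
(F2), and it is trivial on $B^*_\pi$. Hence it is trivial.

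Finally, $G/M$ has a normal $p$-complement, because $K/M$ is a $p'$-group
and $G/K$ is abelian. Theorem \ref{certificate} now shows that $\delta'$
is $\gen y$-monomial, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The terms $K_i$ of a Sylow tower of $K$ are normal in $G$, so $G$
satisfies condition (c) of Theorem \ref{criterion}. Let $N\lhd G$, and put
$N_i=N\cap K_i$. Then $N$ and the subgroups $N_i$ satisfy the hypotheses
of Theorem \ref{criterion}, and we check (c) for them.

Let $u\in N_{i-1}$, and let $y$ be a $p_i'$-element of $\C_N(u)$. Then $y$
acts monomially on $T=\C_{K_i}(u)/\C_{K_{i-1}}(u)$. The group
$T_0=\C_{N_i}(u)/\C_{N_{i-1}}(u)$ embeds naturally as a normal subgroup of
$T$, and $[T,y]\le T_0$ because $[K_i,N]\le N_i$. By Lemma \ref{down}, $y$
acts monomially on $T_0$. Thus $N$ is an $M$-group. Since $N$ again
satisfies the hypotheses of Theorem \ref{main}, the result for subnormal
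subgroups follows by induction.
\end{proof}

It is natural to ask whether the bound on the rank of $G/K$ can be
removed. It is needed only for Lemma \ref{switch}, where Theorem
\ref{count} lets us keep a character invariant under two commuting
$\pi$-elements. We know of no substitute for three. The rest of the
argument shows that when $G/K$ is abelian of any rank, condition (c)
implies that all subnormal subgroups of $G$ are $M$-groups. So a
counterexample to Dornhoff's question of this form would have to be an
$M$-group in which (c) fails.

\begin{thebibliography}{99}

\bibitem{dade73} E.~C. Dade, Normal subgroups of $M$-groups need not be
$M$-groups, \emph{Math. Z.} 133 (1973), 313--317.

\bibitem{dade81} E.~C. Dade, Monomial characters and normal subgroups,
\emph{Math. Z.} 178 (1981), 401--420.

\bibitem{dornhoff} L. Dornhoff, $M$-groups and $2$-groups,
\emph{Math. Z.} 100 (1967), 226--256.

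\bibitem{gallagher} P.~X. Gallagher, The number of conjugacy classes in a
finite group, \emph{Math. Z.} 118 (1970), 175--179.

\bibitem{gunter} E.~L. Gunter, $M$-groups with Sylow towers,
\emph{Proc. Amer. Math. Soc.} 105 (1989), 555--563.

\bibitem{hh} Z. Huang and Z. Hua, Supermonomiality of odd-order
$M$-groups, arXiv:2612.24539.

\bibitem{symplectic} I.~M. Isaacs, Characters of solvable and symplectic
groups, \emph{Amer. J. Math.} 95 (1973), 594--635.

\bibitem{isaacs} I.~M. Isaacs, \emph{Character Theory of Finite Groups},
Academic Press, New York, 1976.

\bibitem{solvable} I.~M. Isaacs, \emph{Characters of Solvable Groups},
Graduate Studies in Mathematics 189, Amer. Math. Soc., Providence, 2018.

\bibitem{in} I.~M. Isaacs and G. Navarro, Character correspondences and
irreducible induction and restriction, \emph{J. Algebra} 140 (1991),
131--140.

\bibitem{loukaki} M. Loukaki, Normal subgroups of odd-order monomial
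$p^aq^b$-groups, Ph.D. thesis, University of Illinois at
Urbana--Champaign, 2001, arXiv:math/0412386.

\bibitem{extendible} M. Loukaki, Extendible characters and monomial groups
of odd order, arXiv:math/0412383.

\bibitem{cyclic} M. Loukaki, Hyperbolic modules and cyclic subgroups,
arXiv:math/0412384.

\bibitem{parks} A.~E. Parks, Nilpotent by supersolvable $M$-groups,
\emph{Canad. J. Math.} 37 (1985), 934--962.

\bibitem{waall} R.~W. van der Waall, On the embedding of minimal
non-$M$-groups, \emph{Indag. Math.} 36 (1974), 157--167.

\end{thebibliography}

\end{document}
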